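\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Lavaurs-type renormalization without an invariant curve]{Lavaurs-Type Renormalization for Parabolic Germs of $\C^2$ without an Invariant Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

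\begin{document}
\maketitle

\begin{abstract}
We consider holomorphic germs of $\C^2$ with 2-jet $(z-z^2,w+w^2+bz^2)$. We prove a Lavaurs-type theorem with no assumption on the higher order terms, for every complex $b$ outside the closed main cardioid of the Mandelbrot set. On the cardioid the corresponding limits are trivial. As applications, we show that outside the cardioid a germ has periodic orbits accumulating at the origin exactly when it has no invariant curve tangent to $\{z=0\}$, and that $b>1/4$ is a topological invariant when such a curve exists. We also prove that a Fatou component found by Boc Thaler is wandering, and we construct a wandering domain for every $b$ outside the cardioid.
\end{abstract}

\section{Introduction}

When a parabolic fixed point in one variable is perturbed, orbits can travel from the attracting petal to the repelling one, and suitable high iterates converge to Lavaurs maps \cite{Lav}. This phenomenon, parabolic implosion, has been extended to families of maps of $\C^2$ \cite{BSU,Bi} and to non-autonomous perturbations \cite{AB}. In two variables it can also occur for a single map, with one slowly moving coordinate acting as the parameter. This is the mechanism behind the wandering domains of \cite{ABDPR}.

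This paper concerns germs $P=(p,q)$ of $(\C^2,0)$ with
\begin{equation}\label{2jet}
(J_0^2P)(z,w)=(z-z^2,\;w+w^2+bz^2),\qquad b\in\C.
\end{equation}
Astorg and Boc Thaler \cite{ABT} proved a Lavaurs-type theorem for skew products of this form with $b>\frac14$. Boc Thaler \cite[Theorem 1.3]{BT} extended it to maps satisfying
\begin{equation}\label{BThyp}
p(0,w)\equiv0,\qquad \partial_zp(0,w)\equiv1,
\end{equation}
again with $b>\frac14$, and with a certain coefficient $\beta_0$ real. To our knowledge this is the most general result so far. We remove \eqref{BThyp} and the condition on $\beta_0$, and we determine the range of $b$.

\subsection{Statement of results}
Write $x=(z,w)$ and $\|x\|=\max(|z|,|w|)$. Every germ with 2-jet \eqref{2jet} can be put in the form
\begin{equation}\label{map1}
\left\{\begin{array}{l}
p=z-z^2+z^2\big(a_{3,0}z+a_{2,1}w+O(\|x\|^2)\big)+O(\|x\|^8),\\[2pt]
q=w+w^2+bz^2+q_3(z,w)+O(\|x\|^4),
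\end{array}\right.
\end{equation}
with $q_3$ a homogeneous cubic (Lemma \ref{lem:nf}). Let $b_{0,3}:=q_3(0,1)$.

The line $\{z=0\}$ need not be invariant. Its role is taken by an incoming and an outgoing parabolic curve, which are graphs over petals $\Pi^\iota$ and $\Pi^o$ in the $w$-plane. Along each of them Proposition \ref{prop:coord} provides coordinates $(\zeta^{\iota/o},\phi^{\iota/o})$ in which $P$ is close to the translation by $(1,1)$. Here $\phi^{\iota/o}\approx-1/w$ is a Fatou coordinate of the curve, and $\zeta^{\iota/o}\approx 1/z$ has a simple pole along it. Set
\[
c:=\tfrac12\sqrt{4b-1},\qquad \Lambda:=\tfrac{\pi}{c}\Z\quad(\Lambda:=\{0\}\text{ if }c=0),\qquad \kappa:=1-a_{2,1}-b_{0,3},
\]
and let $\kcal:=\{\frac u2-\frac{u^2}4:|u|\le1\}$ be the closed main cardioid. All logarithms are principal.

\begin{defi}
Let $\lambda\in\C\setminus(-\infty,-1]$, $\lambda\ne0$, and suppose that $\log(1+\lambda t)\notin\Lambda$ for $0<t<1$. We call $\lambda$ \emph{resonant} if $\log(1+\lambda)\in\Lambda$, and \emph{free} otherwise.
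\end{defi}

Resonant values exist if and only if $b\notin\kcal$, and then $e^{\pm\pi/c}-1$ are resonant (Lemma \ref{lem:card}). Our main result is the following.

\begin{thm}\label{th:main}
Let $P$ be any germ of the form \eqref{map1} with $b\notin\kcal$, let $\lambda$ be resonant, and let $\alpha:=1+\lambda$. There are constants $\Gamma,\Gamma'$, given by \eqref{eq:Gamma} and depending only on $\lambda$ and the 3-jet of $P$, with the following property. Put
\[
L_m(x):=\alpha\phi^\iota(w)-\lambda\big(\zeta^\iota(x)-\kappa\log m\big)+m+\Gamma .
\]
Let $m$ be a large integer, and assume that $w\in\Pi^\iota$, $L_m(x)\in\phi^o(\Pi^o)$ and $|\phi^\iota(w)|,|L_m(x)|\le m^{1/4}$. Then, uniformly in $x$,
\begin{align}
\phi^o(P^m(x))&=L_m(x)+O(m^{-1/3}),\label{main1}\\
\zeta^o(P^m(x))&=\zeta^\iota(x)+m+\Gamma'+O(m^{-1/3}),\label{main2}\\
\|P^j(x)\|&=O\big(1/\min\{|\phi^\iota(w)|+j,\ |L_m(x)|+m-j\}\big),\qquad 0\le j\le m.\label{main3}
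\end{align}
\end{thm}

The theorem of \cite{BT} is a special case, see Remark \ref{rem:BT}. In Theorem \ref{th:main} the ratio $m/\zeta^\iota(x)$ tends to $\lambda$. For a free ratio the limit is trivial:

\begin{prop}\label{prop:free}
Let $P$ be of the form \eqref{map1} with $b\in\C$. If $w$ stays in a compact subset of $\Pi^\iota$ and $m/\zeta^\iota(x)$ stays in a compact set of free values, then for large $m$ we have $\|P^j(x)\|=O(1/j)$, $1\le j\le m$.
\end{prop}

For $b\in\kcal$ every nonzero $\lambda\notin(-\infty,-1]$ is free, so in this sense the range of $b$ in Theorem \ref{th:main} is optimal. Ratios $\lambda\le-1$ are not treated. They would drive $1/z$ through $0$ within the $m$ iterates.

We give four applications. A \emph{vertical curve} is a germ of a smooth analytic curve tangent to $\{z=0\}$ at the origin.

\begin{thm}\label{th:cycles}
Let $P$ have 2-jet \eqref{2jet} with $b\notin\kcal$. Then $P$ preserves a vertical curve if and only if some neighborhood of the origin contains no periodic orbit other than the origin.
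\end{thm}

\begin{thm}\label{th:top}
Let $P_1,P_2$ have 2-jets \eqref{2jet} with parameters $b_1,b_2$, and let them be conjugate by a germ of homeomorphism fixing the origin. Assume that $b_1>\frac14$ and that $P_1$ preserves a vertical curve. If $b_2\notin\kcal$, or if $P_2$ preserves a vertical curve, then $b_1=b_2$.
\end{thm}

The invariance of $b$, together with that of $\beta_0$, was proved for skew products in \cite{ABT}. In \cite[Corollary 1.4]{BT} it was proved when $p=z-z^2+O(z^3)$, under an arithmetic hypothesis. We do not consider $\beta_0$, and we do not know whether $b$ is an invariant when neither germ preserves a vertical curve.

A Fatou component $\Omega$ is \emph{wandering} if the sets $P^n(\Omega)$ are pairwise disjoint. For polynomial maps, the next result confirms the expectation, stated in \cite[Section 5]{BT}, that the component of \cite[Corollary 1.5]{BT} is wandering. For skew products see \cite{ABT}.

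\begin{thm}\label{th:wd}
Let $P$ be a polynomial map with 2-jet \eqref{2jet}, $b>\frac14$, such that $z^3$ divides $p-z+z^2$. Let $\alpha=e^{\pi/c}$ and $\beta_0=(\alpha-1)(b_{0,3}-a_{3,0})$. If there is an increasing sequence of integers $n_k$ such that $n_{k+1}-\alpha n_k-\beta_0\log n_k$ converges, then $P$ has a wandering Fatou component with limit maps of rank one and of rank zero.
\end{thm}

Such a sequence exists for only countably many $b$, see \cite{ABT,CYZ}. Once \eqref{BThyp} is dropped, this restriction disappears.

\begin{thm}\label{th:allb}
For every $b\notin\kcal$ there is a polynomial map with 2-jet \eqref{2jet} that extends to an endomorphism of $\mathbb P^2$ and has a wandering Fatou component whose orbit accumulates at the origin.
\end{thm}

Several ideas are borrowed. The division of an orbit into entry, eggbeater and exit follows \cite{BSU,ABDPR,ABT,BT}, and a correction by a primitive of $e^{-s}\cot(cs)$ appears in \cite{ABT}. The parabolic curves are those of \'Ecalle and Hakim \cite{Ec,Ha}. The comparison of return times in Theorem \ref{th:top} comes from \cite{ABT}, and the trapping arguments come from \cite{ABDPR,ABT,BT}. Real trajectories of homogeneous vector fields are studied in \cite{AT}, and the splitting of parabolic curves for a H\'enon map in \cite{GS}. The main difference here is that we work with two quantities whose one-step errors are $O(\|x\|^2)$, and hence summable along the whole passage.

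\section{Parabolic curves}

\begin{lem}\label{lem:nf}
A germ with 2-jet \eqref{2jet} is conjugate to one of the form \eqref{map1}. If it preserves a vertical curve, we may also arrange that $p(0,w)\equiv0$.
\end{lem}
\begin{proof}
We need $p(0,w)=O(w^8)$ and $\partial_zp(0,w)=1+O(w^7)$. For $k\ge2$, the coordinate change $z\mapsto z+tw^k$ adds $ktw^{k+1}+O(w^{k+2})$ to $p(0,w)$. Finitely many such changes give the first condition. If there is an invariant vertical curve, we straighten it instead. For $k\geq1$, the change $z\mapsto z(1+tw^k)$ preserves the order of $p(0,w)$ and adds $ktw^{k+1}+O(w^{k+2})$ to $\partial_zp(0,w)$. This gives the second condition. All these changes are tangent to the identity, so the 2-jet is preserved.
\end{proof}

\begin{lem}\label{lem:card}
If $b\in\kcal$, every nonzero $\lambda\notin(-\infty,-1]$ is free. If $b\notin\kcal$, then $e^{\pm\pi/c}-1$ are resonant. For every $b$, the free values form an open set containing a punctured neighborhood of $0$.
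\end{lem}
\begin{proof}
The solutions of $b=\frac u2-\frac{u^2}4$ are $u=1\pm2ic$. So $b\notin\kcal$ if and only if $|\im c|<|c|^2$, that is, $c\neq0$ and $|\im(\pi/c)|<\pi$. Since $\log(1+\lambda t)$ is nonzero and lies in the strip $|\im s|<\pi$, the first claim follows. For $\lambda=e^{\pm\pi/c}-1$, the imaginary part of $\log(1+\lambda t)$ is strictly monotone in $t$, or else $c$ is real and the real part is. So this path meets $\Lambda$ only at $t=0,1$. The last claim holds because $\Lambda$ is discrete.
\end{proof}

From now on $P$ is of the form \eqref{map1}, $Z:=1/z$, $W:=-1/w$ and $q_0:=q(0,\cdot)$. Let
\[
\Pi^\iota_R:=\{w:\re W+|\im W|>R\},\qquad \Pi^o_R:=-\Pi_R^\iota .
\]
If $w_0\in\Pi_R^\iota$ and $|W_{j+1}-W_j-1|\le\frac1{10}$ for all $j$, then
\begin{equation}\label{petal}
w_j\in\Pi^\iota_{R+j/2},\qquad |W_j|\asymp|W_0|+j,\qquad \sum_{j\ge0}|w_j|^k=O(|w_0|^{k-1})\quad(k\ge2).
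\end{equation}
Below, $*$ stands for $\iota$ or $o$, and $\pm$ is $+$ for $\iota$ and $-$ for $o$.

\begin{prop}\label{prop:coord}
For large $R$ there are holomorphic functions on $\Pi^*_{R-10}$,
\begin{gather*}
\gamma^*=O(w^7),\qquad \nu^*=1+O(w^6),\qquad \theta^*=a_{2,1}\log(\pm W)+O(w),\\
\phi^*=W-(1-b_{0,3})\log(\pm W)+O(w),
\end{gather*}
with $\phi^*$ bi-Lipschitz as a function of $W$, such that the following holds. Put
\[
y^*:=\nu^*(w)(z-\gamma^*(w)),\qquad \zeta^*:=1/y^*-\theta^*(w).
\]
Then on $D^*:=\{w\in\Pi^*_{R-2},\ |z|<|w|^2\}$ we have
\begin{equation}\label{onestep}
y^*\circ P=y^*(1+O(y^*)),\quad \zeta^*\circ P=\zeta^*+1+O(y^*),\quad \phi^*\circ P=\phi^*+1+O(y^*).
\end{equation}
\end{prop}

We write $\Pi^*:=\Pi^*_R$, $\psi^o:=(\phi^o)^{-1}$ and $\phi^*(x):=\phi^*(w)$.

\begin{proof}
We treat $*=\iota$ first, and construct the functions on $\Pi^\iota_{R-20}$.

The holomorphic functions with $|\gamma|\le|w|^6$ form a convex set, compact for locally uniform convergence. For such $\gamma$, the map $f(w):=q(\gamma(w),w)$ satisfies $W\circ f=W+1+O(w)$. So \eqref{petal} applies to $w_j=f^j(w)$. As in \cite{Ha}, consider
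\begin{equation}\label{hakim}
\mathcal T\gamma(w):=-\sum_{j\ge0}\big(p(\gamma(w_j),w_j)-\gamma(w_j)\big).
\end{equation}
The terms are $O(w_j^8)$, so $\mathcal T\gamma=O(w^7)$, and $\mathcal T$ is a continuous self-map of our set for large $R$. The Schauder--Tychonoff theorem gives a fixed point $\gamma$. It satisfies $\gamma\circ f=p(\gamma,w)$, so its graph is invariant. If $p(0,w)\equiv0$ we take $\gamma=0$.

Cauchy's estimate on $W$-discs of fixed radius gives $\gamma'\circ f=O(w^5)$. Hence
\[
\chi:=\partial_zp(\gamma,w)-(\gamma'\circ f)\,\partial_zq(\gamma,w)=1+O(w^7).
\]
Let $\nu:=\prod_{j\ge0}\chi\circ f^j$, so that $(\nu\circ f)\chi=\nu$. In the coordinates $(y,w)$ we then have $y\circ P=y+O(y^2)$. On the disc $|y|<4|w|^2$, the function $y\circ P$ differs from $p(y,w)-p(0,w)$ by $O(w^7)$. By Cauchy's estimates in $y$, for $|y|<3|w|^2$,
\[
y\circ P=y-(1-g(w))y^2+O(y^3),\qquad g(w)=a_{2,1}w+O(w^2).
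\]
Also $w\circ P=f(w)+O(yw^2)$, because $\partial_zq=O(w^2)$ there.

Since $W\circ f=W+1+(1-b_{0,3})/W+O(w^2)$, the leading terms displayed for $\theta$ and $\phi$ solve the equations
\[
\theta-\theta\circ f=g,\qquad \phi\circ f=\phi+1
\]
up to $O(w^2)$. Summing these errors along the orbit gives exact solutions, with corrections $O(w)$. On a smaller petal, $d\theta/dW=O(w)$ and $d\phi/dW=1+O(w)$. This gives \eqref{onestep}. It also shows that $\phi$ is bi-Lipschitz, since any two points of the petal are joined in it by a $W$-path of length at most twice their distance.

The germ $x\mapsto-P^{-1}(-x)$ is again of the form \eqref{map1}, with $a_{2,1}$ and $1-b_{0,3}$ replaced by their negatives. Its incoming functions give the outgoing functions of $P$, together with the analogue of \eqref{onestep} for $P^{-1}$. The latter holds for $w\in\Pi^o_{R-5}$ and $|z|<2|w|^2$, hence on $P(D^o)$. This gives \eqref{onestep} on $D^o$.
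\end{proof}

\section{The error functions}

Let $v(s):=-\frac12-c\cot(cs)$, or $v(s):=-\frac12-\frac1s$ if $c=0$. Then $v'=v^2+v+b$ never vanishes, the set of poles of $v$ is $\Lambda$, and
\begin{equation}\label{pole}
v(s)=-\frac1{s-\ell}-\frac12+O(s-\ell)\qquad\text{near }\ell\in\Lambda .
\end{equation}
Put $d(s):=\min(1,\operatorname{dist}(s,\Lambda))$. On bounded sets, $1+|v|\asymp d^{-1}$ and $|v'|\asymp d^{-2}$.

We describe points by pairs $(z,s)$, through $x=(z,zv(s))$. Thus $\|x\|\asymp|z|/d(s)$. Along the flow of $(-z^2,w^2+bz^2)$, the function $Z$ grows at unit speed and $Ze^{-s}$ is constant. We correct these two functions for the cubic terms.

Fix a resonant or free $\lambda$ and let $s(t):=\log(1+\lambda t)$. Put $\varrho(t):=\min(t,1-t)$ in the resonant case and $\varrho(t):=t$ in the free case. The set $\Delta_\eta:=\bigcup_{0<t<1}\D(t,\eta\varrho(t))$ is convex. Fix $\eta$ so small that $s$ is univalent on $\Delta_{2\eta}$ and $d\circ s\asymp\varrho(t)$ on each disc $\D(t,2\eta\varrho(t))$. Let
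\[
C_3:=q_3-zw(a_{3,0}z+a_{2,1}w),\qquad r(v):=-a_{3,0}+(1-a_{2,1})v-\frac{C_3(1,v)}{v^2+v+b}.
\]
Note that $r(v)=\kappa v+O(1)$ as $v\to\infty$.

\begin{defi}
Let $A$ and $B$ be primitives on $s(\Delta_{2\eta})$ of $1-a_{3,0}-a_{2,1}v(s)$ and $e^{-s}r(v(s))$, respectively. Set
\[
T(z,s):=Z-A(s),\qquad U(z,s):=Ze^{-s}-B(s).
\]
\end{defi}

By \eqref{pole} there are constants $A_0,B_0$ such that, as $t\to0$,
\begin{equation}\label{end0}
A(s(t))=a_{2,1}\log t+A_0+O(t),\qquad B(s(t))=-\kappa\log t+B_0+O(t).
\end{equation}
In the resonant case there are also $A_1,B_1$ such that, as $t'=1-t\to0$,
\begin{equation}\label{end1}
A(s(t))=a_{2,1}\log t'+A_1+O(t'),\qquad B(s(t))=-\tfrac\kappa\alpha\log t'+B_1+O(t'),
\end{equation}
and we define
\begin{equation}\label{eq:Gamma}
\Gamma':=A_1-A_0,\qquad \Gamma:=\Gamma'-\alpha(B_1-B_0).
\end{equation}

\begin{prop}[Almost translation property]\label{prop:almost}
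Let $s\in s(\Delta_\eta)$, $z\neq0$ and $x=(z,zv(s))$. Assume that $\rho:=\|x\|$ is small and that $\rho^3=O(z)$. Then $P(x)=(z_1,z_1v(s_1))$, where $s_1=s+O(z)\in s(\Delta_{2\eta})$, and
\[
T(z_1,s_1)=T(z,s)+1+O(\rho^2),\qquad U(z_1,s_1)=U(z,s)+O(\rho^2).
\]
\end{prop}

\begin{proof}
Since $\rho^8=O(z^2\rho^2)$, the last term of $p$ in \eqref{map1} is absorbed by the preceding one. Therefore
\begin{equation}\label{Zstep}
Z_1=Z+1+(1-a_{3,0})z-a_{2,1}w+O(\rho^2)=Z+1+zA'(s)+O(\rho^2).
\end{equation}
Let $Q:=w^2+wz+bz^2=z^2v'(s)$, so that $|Q|\asymp\rho^2$. We have $zq-wp=z(Q+C_3+O(\rho^4))$ and $p=z(1-z+O(z\rho))$. Hence
\[
\frac qp-\frac wz=zv'(s)\Big(1+z+\frac{C_3}Q+O(\rho^2)\Big).
\]
On the other hand $v''=(2v+1)v'$, so for $|h|\le d(s)/2$,
\[
v(s+h)-v(s)=v'(s)\Big(h+(v+\tfrac12)h^2+O(h^3d^{-2})\Big).
\]
As $|z|/d\asymp\rho$ is small, Rouch\'e's theorem gives $h=z(1+O(\rho))$ with $v(s+h)=q/p$. Put $s_1:=s+h$. Comparing the last two displays, we get
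\[
s_1-s=z\Big(1+\frac z2-w+\frac{C_3}Q+O(\rho^2)\Big).
\]
By \eqref{Zstep}, $\log(Z_1/Z)=z\big(1+\frac z2-a_{3,0}z-a_{2,1}w+O(\rho^2)\big)$. Subtracting gives
\[
\log\frac{Z_1e^{-s_1}}{Ze^{-s}}=z\big(zr(v)+O(\rho^2)\big),\quad\text{so}\quad Z_1e^{-s_1}=Ze^{-s}+zB'(s)+O(\rho^2).
\]
Finally $A',B'=O(d^{-1})$ and $A'',B''=O(d^{-2})$. Hence $A(s_1)-A(s)=zA'(s)+O(\rho^2)$, and likewise for $B$.
\end{proof}

\section{Proof of the main theorem}

We prove Theorem \ref{th:main} and Proposition \ref{prop:free} together. For the latter we take $\lambda:=m/\zeta^\iota(x)$, and all constants are uniform on compact sets of free values. In both cases
\[
w\in\Pi^\iota,\qquad W=O(m^{1/4}),\qquad \zeta^\iota(x)=m/\lambda+O(m^{1/4}).
\]

\noindent\textbf{Notation.} Let $k_m:=\lfloor m^{1/3}\rfloor$ and $x_j=(z_j,w_j):=P^j(x)$. Note that $1/k_m$ and $k_m^2/m$ are both $O(m^{-1/3})$.

\subsection{Entering the eggbeater}

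\begin{lem}\label{lem:enter}
For $0\le j\le k_m$ we have $x_j\in D^\iota$, $|W_j|\asymp|W_0|+j$, and
\[
\zeta^\iota(x_j)=\zeta^\iota(x)+j+O(j/m),\qquad \phi^\iota(w_j)=\phi^\iota(w)+j+O(j/m).
\]
\end{lem}
\begin{proof}
Argue by induction. While the orbit is in $D^\iota$, \eqref{petal} applies, so $W_j=O(k_m)$. By \eqref{onestep}, $|y^\iota(x_j)|\asymp1/m$ and the two formulas hold. Then $z_j=O(1/m)+O(w_j^7)$ has modulus less than $|w_j|^2$, so the orbit stays in $D^\iota$.
\end{proof}

If $w\in\Pi^*$, $|W|\asymp k_m$ and $|y^*|\asymp 1/m$ or $|z|\asymp1/m$, then $1/y^*=Z+O(mw^6+m^2w^7)$. Consequently
\begin{equation}\label{compare}
\begin{aligned}
\zeta^*&=Z-a_{2,1}\log(\pm W)+O(m^{-1/3}),\\
\zeta^*-\phi^*&=Z-W+\kappa\log(\pm W)+O(m^{-1/3}).
\end{aligned}
\end{equation}
At $j=k_m$ we get $W_j=j+O(m^{1/4})$ and $Z_j=m/\lambda+j+O(m^{1/4})$. By \eqref{pole} there is $s_j=s(t_j)$ near $0$ with $v(s_j)=w_j/z_j$, and
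\[
Z_js_j=W_j+O(k_m^2/m),\qquad mt_j=W_j\big(1+O(k_m/m)\big).
\]
In particular $Z_je^{-s_j}=Z_j-W_j+O(m^{-1/3})$. Write $T_j,U_j$ for the values of $T,U$ at $(z_j,s_j)$. From \eqref{end0}, \eqref{compare} and Lemma \ref{lem:enter},
\begin{equation}\label{in}
\begin{aligned}
T_{k_m}&=\zeta^\iota(x)+k_m+a_{2,1}\log m-A_0+O(m^{-1/3}),\\
U_{k_m}&=\zeta^\iota(x)-\phi^\iota(w)-\kappa\log m-B_0+O(m^{-1/3}).
\end{aligned}
\end{equation}

\subsection{Passing through the eggbeater}
Let $m':=m-k_m$ in the resonant case and $m':=m$ in the free case.

\begin{lem}\label{lem:pass}
For $k_m\le j\le m'$ we have $x_j=(z_j,z_jv(s_j))$ with $s_j=s(t_j)$, where
\begin{equation}\label{boot}
|mt_j-j|\le m^{3/10},\qquad |Z_j-m/\lambda-j|\le m^{3/10}.
\end{equation}
Moreover $\|x_j\|\asymp1/(m\varrho(j/m))$, and
\begin{equation}\label{cons}
T_j=T_{k_m}+j-k_m+O(m^{-1/3}),\qquad U_j=U_{k_m}+O(m^{-1/3}).
\end{equation}
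\end{lem}
\begin{proof}
We have checked \eqref{boot} for $j=k_m$. Assume it for $k_m\le i<j$. Since $m^{3/10}=o(k_m)$ and $1+\lambda t$ does not vanish on $[0,1]$, we have
\[
t_i\in\Delta_\eta,\qquad |z_i|\asymp 1/m,\qquad \|x_i\|\asymp1/(m\varrho(i/m))=O(m^{-1/3}).
\]
So Proposition \ref{prop:almost} applies to each $x_i$ and defines $s_j$. Since $\sum_i\|x_i\|^2=O(1/k_m)$, it gives \eqref{cons}. Now $A(s_j)$ and $B(s_j)$ are $O(\log m)$. Hence \eqref{in} and \eqref{cons} yield
\[
Z_j=\frac m\lambda+j+O(m^{1/4}),\qquad \frac{Z_j}{1+\lambda t_j}=\frac m\lambda+O(m^{1/4}).
\]
Dividing, $mt_j=j+O(m^{1/4})$. The constants do not depend on $j$, so \eqref{boot} holds at $j$ for large $m$.
\end{proof}

Lemmas \ref{lem:enter} and \ref{lem:pass} prove Proposition \ref{prop:free}. From now on $\lambda$ is resonant.

\subsection{Exiting the eggbeater}
Let $\ell:=\log\alpha\in\Lambda$ and $j=m'$. By \eqref{boot}, $m(1-t_j)\sim k_m$ and $Z_j=\alpha m/\lambda+O(k_m)$. Then \eqref{pole} gives
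\[
Z_j(s_j-\ell)=W_j+O(k_m^2/m),\qquad m(1-t_j)=-W_j\big(1+O(k_m/m)\big).
\]
Thus $x_{m'}\in D^o$ and $\alpha Z_je^{-s_j}=Z_j-W_j+O(m^{-1/3})$. From \eqref{end1} and \eqref{compare},
\begin{equation}\label{out}
\begin{aligned}
T_{m'}&=\zeta^o(x_{m'})+a_{2,1}\log m-A_1+O(m^{-1/3}),\\
\alpha U_{m'}&=\zeta^o(x_{m'})-\phi^o(w_{m'})-\kappa\log m-\alpha B_1+O(m^{-1/3}).
\end{aligned}
\end{equation}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{th:main}]
Eliminating $T$ and $U$ from \eqref{in}, \eqref{cons} and \eqref{out}, we obtain, for $j=m'$,
\begin{equation}\label{last}
\zeta^o(x_j)=\zeta^\iota(x)+j+\Gamma'+O(m^{-1/3}),\qquad \phi^o(w_j)=L_m(x)-(m-j)+O(m^{-1/3}).
\end{equation}
By \eqref{onestep}, this persists for $m'\le j\le m$ as long as the preceding points lie in $D^o$, since each step adds an error $O(1/m)$.

The points $\psi^o(L_m(x)-i)$, $i\ge0$, are the $w$-coordinates of a backward orbit on the outgoing curve. They lie in $\Pi^o$ and satisfy $|W|\asymp|L_m(x)|+i$. As $\phi^o$ is bi-Lipschitz, \eqref{last} implies that $w_j\in\Pi^o_{R-1}$ and $|W_j|\asymp|L_m(x)|+m-j$. As in Lemma \ref{lem:enter}, it follows that $x_j\in D^o$. By induction \eqref{last} holds up to $j=m$. This proves \eqref{main1} and \eqref{main2}, and \eqref{main3} was obtained in each of the three stages.
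\end{proof}

Suppose now that $P$ is entire and satisfies \eqref{BThyp}, so that $p=z-(1-g(w))z^2+O(z^3)$. Then $y^*=z$. The functions $\phi^\iota$ and $\theta^\iota$ extend to the parabolic basin $\bcal$ of $q_0$ by their functional equations, and $\psi^o$ extends to $\C$.

\begin{coro}\label{coro:global}
In this situation, let $w$ stay in a compact subset of $\bcal$ and let $L_m(x)$ stay bounded. Then the points $P^j(x)$, $j\le m$, are uniformly bounded, and
\[
P^m(x)=\big(z_m,\ \psi^o(L_m(x))+O(m^{-1/3})\big),\qquad z_m=O(1/m).
\]
If $g\equiv0$, then $1/z_m=1/z+m+\Gamma'+O(m^{-1/3})$.
\end{coro}
\begin{proof}
For a fixed large $J$ we have $L_{m-2J}(P^J(x))=L_m(x)-J+O(1/m)$. Apply Theorem \ref{th:main} to $P^J(x)$ and $m-2J$, and then iterate $J$ more times.
\end{proof}

\begin{rem}\label{rem:BT}
Let $b>\frac14$, $\alpha=e^{\pi/c}$, $p_0:=p(\cdot,0)$ and $\beta_0=\lambda(1-a_{3,0}-\kappa)$. The points considered in \cite[Theorem 1.3]{BT} have first coordinate $p_0^n(z)+h/n^2+o(n^{-2})$. Its reciprocal is $n+(1-a_{3,0})\log n+\phi^\iota_{p_0}(z)-h+o(1)$, where $\phi^\iota_{p_0}$ is the Fatou coordinate of $p_0$. For $m=\lambda n+\beta_0\log n-\rho_n$ with $\rho_n$ bounded, we get
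\[
L_m=\alpha\phi^\iota(w)-\lambda\phi_{p_0}^\iota(z)+\lambda\theta^\iota(w)+\lambda h-\rho_n+\Gamma+\lambda\kappa\log\lambda+o(1).
\]
So Corollary \ref{coro:global} contains that theorem.
\end{rem}

\section{Applications of the main theorem}

We first need an estimate valid on a full neighborhood of the origin.

\begin{lem}\label{lem:Z}
Let $p(0,w)\equiv0$ and let $\eps$ be small. Every orbit segment $x_0,\dots,x_n$ in $\{\|x\|\le\eps\}$ with $z_0\ne0$ satisfies $Z_n=Z_0+n+O(\eps(|Z_0|+n))$.
\end{lem}
\begin{proof}
We have $Z_{j+1}=Z_j+1+O(|Z_j|\,\|x_j\|^2)$. Let $N:=|Z_0|\ge1/\eps$, and suppose first that $n\le N/4$. We claim that $\sum_{j<n}\|x_j\|^2=O(\eps)$, provided that $N/2\le|Z_j|\le2N$ for $j<n$. The claim gives $Z_n=Z_0+n+O(\eps N)$, so the proviso holds by induction.

Fix a large constant $M$. The indices with $|W_j|>N/2M$ contribute $O(1/N)$. If $|W_j|\le N/M$, then
\[
W_{j+1}-W_j-1=O(|z_j/w_j|^2+\eps)
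\]
has modulus at most $\frac1{10}$. Since also $|W_j|\ge1/\eps$, a maximal run of consecutive indices with $|W_j|\le N/M$ contributes $O(\eps)$. A run that reaches $|W_j|\le N/2M$ has length at least $N/3M$, unless it is the last one. So there are at most $M+1$ such runs, and the claim follows.

In general, cut the segment into consecutive blocks, where a block starting at $x_i$ has length $\lfloor|Z_i|/4\rfloor$. The error on a complete block is $O(\eps)$ times its length. On the last block it is $O(\eps|Z_i|)=O(\eps(|Z_0|+n))$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cycles}}
If $P$ preserves a vertical curve, we may assume $p(0,w)\equiv0$. There are no small periodic orbits off $\{z=0\}$ by Lemma \ref{lem:Z}. On this line, the flower theorem shows that the only one is the origin.

Suppose that $P$ preserves no vertical curve. If $\gamma^\iota$ and $\gamma^o$ agreed on both components of $\Pi^\iota\cap\Pi^o$, they would define a holomorphic germ with an invariant graph. So they differ on one component, say the one where $\im W>0$. The other case is symmetric. On a half-strip $|\re X|<3$, $\im X>M$, define
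\[
\delta(X):=y^\iota(\gamma^o(w),w)=O(X^{-7}),\qquad w=\psi^o(X).
\]
Then $\delta\not\equiv0$. By \eqref{onestep}, $\delta(X+1)=\delta(X)e^{E(X)}$ with $E=O(X^{-7})$ holomorphic. For $0<\re X<1$ put
\[
h(X):=\frac1{2i}\int_{i(M+1)}^{i\infty}E(\tau)\cot\pi(\tau-X)\,d\tau .
\]
By the Plemelj formula, $h$ continues to a solution of $h(X+1)-h(X)=E(X)$ for large $\im X$. It has a finite limit as $\im X\to\infty$. So $\delta e^{-h}$ is periodic and tends to $0$. Hence, uniformly for $|\re X|\le1$,
\[
\delta(X)\sim\delta_0e^{2\pi ikX}\qquad\text{for some }\delta_0\ne0,\ k\ge1.
\]

Fix a resonant $\lambda$. Choose $X_m$ with $|\re X_m|\le\frac12$ and $\delta_0e^{2\pi ikX_m}=\lambda^2/(\alpha m)$, so that $\im X_m\asymp\log m$. For $|\sigma|,|\tau|<\frac12$ define a point $x$ by
\[
\phi^o(w)=X_m+\sigma,\qquad L_m(x)=X_m+\sigma+\tau.
\]
Theorem \ref{th:main} applies to $x$. As $m\to\infty$ we have $my^\iota(x)\to\lambda$ and $my^o(P^m(x))\to\lambda/\alpha$. Also $y^\iota(x)=(\nu^\iota/\nu^o)y^o(x)+\delta(X_m+\sigma)$. Since $\lambda-\lambda/\alpha=\lambda^2/\alpha$, we obtain, uniformly in $(\sigma,\tau)$,
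\[
\Big(\phi^o(P^m(x))-\phi^o(x),\ m\big(y^o(P^m(x))-y^o(x)\big)\Big)\longrightarrow\Big(\tau,\ \frac{\lambda^2}{\alpha}(e^{2\pi ik\sigma}-1)\Big).
\]
The limit has a nondegenerate zero at $(0,0)$. So for every large $m$ there is $x\neq0$ with $P^m(x)=x$. By \eqref{main3}, its orbit lies within $O(1/\log m)$ of the origin. \qed

\begin{rem}
Both cases occur. Take $P=(z-z^2+tw^8,\ \frac{w}{1-w}+bz^2)$. Formula \eqref{hakim} and its outgoing analogue give
\[
\gamma^o-\gamma^\iota=t\sum_{j\in\Z}(W+j)^{-8}+O(t^2)
\]
at each point of $\Pi^\iota\cap\Pi^o$. For small $t\ne0$ the proof above produces small periodic orbits, so there is no invariant vertical curve.
\end{rem}

\subsection{Proof of Theorem \ref{th:top}}
The absence of small periodic orbits is a topological property, and it holds for $P_1$. By Theorem \ref{th:cycles}, both germs preserve a vertical curve. We put them in the form \eqref{map1} with $p(0,w)\equiv0$.

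A \emph{$k$-chain of ratio $\rho$} in a neighborhood $N$ of the origin is a sequence of orbit segments $x_0,\dots,x_{\tau_k}$ in $N$, with marked times $0=\tau_0<\dots<\tau_k$, such that along the sequence:
\begin{itemize}
\item each $x_{\tau_i}$ converges to a point other than the origin;
\item $m_i:=\tau_{i+1}-\tau_i\to\infty$ and $m_{i+1}/m_i\to\rho$.
\end{itemize}
Topological conjugacies send chains to chains of the same ratio.

\begin{lem}\label{lem:chain}
Let $p(0,w)\equiv0$, $b>\frac14$ and $\alpha=e^{\pi/c}$. For every $N$ there are numbers $\rho$ arbitrarily close to $\alpha$ such that $N$ contains $k$-chains of ratio $\rho$ for all $k$.
\end{lem}
\begin{proof}
Let $\lambda=\alpha-1$ and $S:=\{|\re X|<2,\ \im X>M\}$ with $M$ large. By \eqref{main3}, passages that begin and end with $\phi^o\in S$ stay in $N$. Where $X=\phi^o\in S$ we have
\[
\phi^\iota=X+O(1),\qquad \zeta^\iota=\mu(X)\zeta^o+F(X),\qquad \mu:=\nu^o/\nu^\iota,\quad F:=\mu\theta^o-\theta^\iota .
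\]
The function $\mu$ tends to $1$ as $\im X\to\infty$. It is periodic, because $\nu^\iota$ and $\nu^o$ solve the same equation $(\nu\circ q_0)\chi=\nu$.

\emph{Case 1: $\mu\equiv1$.} Then $F$ is bounded on $S$. Start at $X_0=ih$ and $\zeta^o=n+\kappa\log n$, and let $n\to\infty$. At step $i$, choose $m_i\sim\lambda\alpha^in$ with $|\re L_{m_i}(x_{\tau_i})|\le1$. By \eqref{main2}, $\im(\zeta^o-\kappa\log n)$ changes by $O(1)$ at each step. Also $\log m_i=\log n+O(i+1)$. So \eqref{main1} gives
\[
\im X_{i+1}=\alpha\,\im X_i+O(i+1),
\]
with a constant independent of $h$ and of large $n$. If $h$ is large in terms of $k$, then $X_0,\dots,X_k$ stay in a compact subset of $S$. A subsequence is a $k$-chain of ratio $\alpha$.

\emph{Case 2: $\mu$ is nonconstant.} As a function of $e^{2\pi iX}$, $\mu$ is holomorphic at $0$ with value $1$. So there is $X_*\in S$ with $\mu_*:=\mu(X_*)$ real and arbitrarily close to $1$, and $\mu'(X_*)\ne0$. Let $D$ be a small disc centered at $X_*$. Consider holomorphic maps $g_n:D\to\C^2$ and numbers $N_n\to+\infty$ such that, uniformly,
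\[
\phi^o\circ g_n\to\mathrm{id},\qquad \zeta^o\circ g_n/N_n\to1.
\]
For $m=\lfloor\lambda\mu_*N_n\rfloor$ we have $L_m\circ g_n/N_n\to\lambda(\mu_*-\mu)$. By Rouch\'e's theorem there are holomorphic maps $\varphi_n:D\to D$, tending uniformly to $X_*$, with $L_m\circ g_n\circ\varphi_n=\mathrm{id}$. By Theorem \ref{th:main}, the maps $P^m\circ g_n\circ\varphi_n$ have the same properties as $g_n$, with $\alpha\mu_*N_n$ in place of $N_n$. Repeating this $k$ times produces a $k$-chain of ratio $\alpha\mu_*$.
\end{proof}

\begin{lem}\label{lem:nochain}
Let $p(0,w)\equiv0$ and $b\in\C$, and let $\rho_0>1$ be such that $\rho_0-1$ is free. If $\eps$ and $|\rho-\rho_0|$ are small and $k$ is large, there is no $k$-chain of ratio $\rho$ in $\{\|x\|\le\eps\}$.
\end{lem}
\begin{proof}
Consider such a chain, and suppose that $x_{\tau_i}\to(0,w_*)$ for some $i<k$. The forward orbit of $w_*$ stays in the $\eps$-disc, so it enters $\Pi^\iota$ after some number $J$ of steps. The segments eventually lie off $\{z=0\}$, since otherwise $x_{\tau_{i+1}}\to0$. By Lemma \ref{lem:Z},
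\[
\zeta^\iota(x_{\tau_i+J})=(1+O(\eps))Z_{\tau_i}.
\]
Since $x_{\tau_{i+1}}$ does not tend to $0$, Proposition \ref{prop:free} shows that $m_i/\zeta^\iota(x_{\tau_i+J})$ has no free limit value. It does not accumulate at $0$ either: apply the same proposition with $m$ a small multiple of $|\zeta^\iota|$.

For $i=0$ this gives $Z_0=O(m_0)$, with a constant independent of $k$. The same bound is trivial if the limit of $x_0$ is off $\{z=0\}$. Now take $i=k-1$. Along the chain,
\[
\frac{\tau_i}{m_0}\to\frac{\rho^i-1}{\rho-1},\qquad \frac{m_i}{\tau_i}\to\frac{(\rho-1)\rho^i}{\rho^i-1}.
\]
Lemma \ref{lem:Z} gives $Z_{\tau_i}=\tau_i(1+O(\eps+\rho^{-k}))$. So the limit of $x_{\tau_i}$ lies on $\{z=0\}$, and $m_i/\zeta^\iota(x_{\tau_i+J})$ stays close to $\rho_0-1$. The free values form an open set, so this is a contradiction.
\end{proof}

By the two lemmas, $e^{\pi/c_1}-1$ is not free for $P_2$. Thus the interval $(0,\pi/c_1]$ meets the set $\Lambda$ of $P_2$. This means that $b_2>\frac14$ and $c_2\ge c_1$, for the positive square roots. Exchanging the germs gives $b_1=b_2$. \qed

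\subsection{Proof of Theorem \ref{th:wd}}
We use some classical facts about the polynomial $q_0$, see \cite{Mi,ABDPR}. The basin $\bcal$ contains a critical point. The map $\psi^o$ omits no point of $\bcal$, because its image is forward invariant, open, and meets the Julia set. The horn map $H:=\phi^\iota\circ\psi^o$ commutes with the translation by $1$, is defined for large $|\im X|$, and $H'\to1$ as $|\im X|\to\infty$.

\emph{Step 1: the component.} Here $\lambda=\alpha-1$, $\zeta^*=1/z$ and $\Gamma'=(1-a_{3,0})\log\alpha$. At time $n_k$ use the coordinates $(\xi,w)$, where $\xi=1/z-n_k-(1-a_{3,0})\log n_k$. By Corollary \ref{coro:global}, $P^{n_{k+1}-n_k}$ takes the form
\[
\fcal_k(\xi,w)=\big(\xi+O(n_k^{-1/3}),\ \lcal_\xi(w)+o(1)\big),\qquad \lcal_\xi(w):=\psi^o(\alpha\phi^\iota(w)-\lambda\xi+\sigma),
\]
locally uniformly on $\C\times\bcal$, for some constant $\sigma$. Choose a critical point $w_*\in\bcal$ and $\xi_*$ with $\lcal_{\xi_*}(w_*)=w_*$. This fixed point is superattracting. For $\xi$ near $\xi_*$, the map $\lcal_\xi$ therefore contracts a fixed disc about $w_*$ into a smaller one.

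Since $n_k$ grows geometrically, a small bidisc $V$ about $(\xi_*,w_*)$, placed at a late time $n_{k_0}$, is trapped. Write $x_j=(z_j,w_j):=P^{j-n_{k_0}}(x)$, and let $\xi_k$ be the $\xi$-coordinate of $x_{n_k}$. On $V$ the orbits are uniformly bounded and $z_j\to0$. Moreover $\xi_k\to\hat\xi$ and $w_{n_k}\to\hat w$, where $\hat w$ is the attracting fixed point of $\lcal_{\hat\xi}$. The function $\hat\xi$ is close to $\xi$, hence nonconstant. Then $\hat w$ is nonconstant too, because $\psi^o$ is.

Let $\Omega$ be the Fatou component containing $V$. Up to taking preimages, this is the construction of \cite[Proposition 5.1]{BT}. The iterates are locally bounded on $\Omega$. By Vitali's theorem, $z_j\to0$ and $w_{n_k}\to\hat w$ on all of $\Omega$. So $(0,\hat w)$ is a limit map of rank one. By \eqref{main3}, the times halfway between $n_k$ and $n_{k+1}$ give the constant limit $0$.

\emph{Step 2: extension to $\Omega$.} The functions $q_0^j\circ\hat w$ are locally bounded and $\hat w$ is open. So $\hat w(\Omega)$ lies in the interior of the filled Julia set $K$ of $q_0$. Being connected, it lies in $\bcal$.

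No $z_j$ vanishes on $\Omega$. Indeed, $z_{i+1}=z_i(1+O(z_i))$, so at a zero of $z_j$ the lowest order Taylor term of $z_i$ would be the same for all $i\geq j$. This contradicts $z_i\to0$.

Thus $1/z_{j+1}=1/z_j+1+O(z_j)$ and $z_j\sim1/j$, locally uniformly. Hence the functions $\xi_{k+1}-\xi_k$ are locally bounded on $\Omega$. They are $O(n_k^{-1/3})$ on $V$. By the two-constants theorem they are $O(n_k^{-\delta})$ on each compact subset of $\Omega$, for some $\delta>0$. So $\xi_k\to\hat\xi$ on $\Omega$. Put
\[
\omega:=\alpha\phi^\iota(\hat w)-\lambda\hat\xi+\sigma.
\]
By the identity principle, $\psi^o\circ\omega=\hat w$ on $\Omega$.

We claim that $|\alpha H'(\omega)|\le1$ on $\Omega$. Otherwise, by Baire's theorem, the inequality fails at a point that is not critical for any iterate of $P$. There the Jacobian of $x\mapsto(\xi_k,w_{n_k})$ is nonzero. At each step it is multiplied by $\det D\fcal_k$, which tends to $\lcal_{\hat\xi}'(\hat w)=\alpha H'(\omega)$. So it is unbounded, although these maps converge locally uniformly.

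\emph{Step 3: $\Omega$ is wandering.} Suppose that $P^i(x)=P^j(x')$ with $x,x'\in\Omega$ and $i\ne j$. Then $q_0^i(\hat w(x))=q_0^j(\hat w(x'))$ and $\hat\xi(x)+i=\hat\xi(x')+j$. Hence $\omega(x)+i=\omega(x')+j$. The image of the open set $\{|H'|<\alpha^{-1/2}\}$ in $\C/\Z$ therefore contains an essential loop, and so a smooth simple one. Let $\Upsilon\subset\C$ be its lift. It divides $\C$ into an upper and a lower side.

The set $\Sigma:=\psi^o(\Upsilon)\cup\{0\}$ is a closed curve in $K$. It leaves $0$ tangentially to $\R_+$ and returns tangentially to $\R_-$. Suppose that both sides of $\Upsilon$ contain points that $\psi^o$ maps outside $K$. Join two such points by a path $\beta$ transverse to $\Upsilon$. The map $\psi^o$ is univalent on the far left of any horizontal strip. So for large $n$ the path $\psi^o(\beta-n)$ meets $\Sigma$ only at the images of $(\beta-n)\cap\Upsilon$. The algebraic intersection number is $\pm1$, so its endpoints have different winding numbers with respect to $\Sigma$. This is impossible, because they lie in the connected set $\C\setminus K$.

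Hence one side of $\Upsilon$ is mapped into $K$, thus into its interior, and thus into $\bcal$. On that side $H'$ is holomorphic and periodic, and it tends to $1$ at the end of the cylinder. But $|H'|<1$ on $\Upsilon$. This contradicts the maximum principle. \qed

\section{Example}

We prove Theorem \ref{th:allb}. Fix $b\notin\kcal$ and a resonant $\lambda$, and consider
\[
P(z,w)=\big(z\chi(w)-z^2(1-G(w))+\eps z^d,\ q_0(w)+bz^2\big),\qquad q_0(w)=w+w^2+\eps w^d,
\]
where $\chi=1+O(w^8)$ and $G=w+O(w^8)$ are polynomials and $d$ is large. This map is of the form \eqref{map1} with $\kappa=0$, and $\Gamma,\Gamma'$ depend only on $b$ and $\lambda$. The idea is to use $\chi$ to replace the growth rate $\alpha$ of the passage times by $2$.

For $\eps=0$, choose $X_0$ far to the left such that the orbit of $\psi^o(X_0)$ passes through the critical point $-\frac12\in\bcal$. Then $H'(X_0)=0$ and $(\psi^o)'(X_0)\ne0$. For $X$ near $X_0$ and $j\in\Z$, put
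\[
w_j:=\psi^o(X+j),\qquad \nu_j:=\prod_{i\ge j}\chi(w_i),\qquad \mu(X):=\prod_{i\in\Z}\chi(w_i)^{-1}.
\]
We will arrange that no $\chi(w_i)$ vanishes. Then $\nu^\iota(w_j)=\nu_j$ for $j\gg0$, and $\nu^o(w_j)=\mu\nu_j$ for $j\ll0$.

Fix a large $J$, and let $x=(z,w_{-J})$ with $z$ small. Index its orbit by $-J\le j\le J$. The second coordinates are $w_j+O(z^2)$, and the first coordinates satisfy
\[
\frac1{\nu_{j+1}z_{j+1}}=\frac1{\nu_jz_j}+\frac{1-G(w_j)}{\nu_j\chi(w_j)}+O(z).
\]
Therefore
\begin{equation}\label{return}
\begin{aligned}
\phi^\iota(P^{2J}(x))&=H(X)+J+O(z),\\
\zeta^\iota(P^{2J}(x))&=\mu(X)(\zeta^o(x)+J)+F(X)+J+O(z),
\end{aligned}
\end{equation}
where
\[
F(X):=\sum_{j=-J}^{J-1}\frac{1-G(w_j)}{\nu_j\chi(w_j)}-\theta^\iota(w_J)+\mu\theta^o(w_{-J})-(1+\mu)J .
\]
By \eqref{onestep}, $F$ does not depend on $J$. Since $\theta^{\iota/o}(w_{\pm J})=\log J+o(1)$, adding $\tilde G=O(w^8)$ to $G$ changes $F$ by $-\sum_{j\in\Z}\tilde G(w_j)/(\nu_j\chi(w_j))$.

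\begin{lem}
Let $\mu_0:=2/\alpha$ and $\eta:=(\alpha H(X_0)+\Gamma-X_0)/\lambda$. There are $\chi,G,d$ and $\eps\ne0$ such that $P$ extends to an endomorphism of $\mathbb P^2$, $\psi^o(X_0)\in\bcal$ is not preperiodic, and
\begin{enumerate}
\item $\mu(X)=\mu_0+O((X-X_0)^6)$;
\item $F(X_0)=\eta-\mu_0(\eta+\Gamma')$ and $F'(X_0)=\mu_0/\lambda$;
\item the matrix $\begin{pmatrix}\mu_0&\mu_0/\lambda\\-\lambda\mu_0&\alpha H'(X_0)-\mu_0\end{pmatrix}$ has spectral radius less than $\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $\eps=0$. Then the matrix in (3) is nilpotent. The points $\psi^o(X_0+j)$ are distinct, nonzero, and accumulate only at $0$. Let $D$ be a small disc about $X_0$. By Runge's theorem there are polynomials $r_n$ tending uniformly to $1$ on $\psi^o(D)$ and to $0$ on $\bigcup_{j\ne0}\psi^o(D+j)$.

Take $\chi=1+w^8r_n(w)e(w)$ with $\deg e\le5$. As $n\to\infty$, the 5-jet of $1/\mu$ at $X_0$ converges, locally uniformly in $e$, to that of $1+(\psi^o)^8\,e\circ\psi^o$. The latter is an invertible affine function of $e$. So for some $n$, condition (1) has a nondegenerate solution $e$. In particular no $\chi(w_i)$ vanishes for $X$ near $X_0$.

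Next take $G=w+w^8r_{n'}(w)\tilde e(w)$ with $\deg\tilde e\le1$. The pair $(F(X_0),F'(X_0))$ is affine in $\tilde e$, and its linear part converges to an isomorphism as $n'\to\infty$. So for some $n'$, conditions (1) and (2) have a nondegenerate solution $(e,\tilde e)$.

Finally take $d>\max(\deg r_n,\deg r_{n'})+14$. For small $\eps$ the petals can be chosen uniformly, and the series and products above converge uniformly. Hence $H,\mu,F$ depend continuously on $\eps$ near $X_0$. So the solution of (1) and (2) persists for small $\eps\ne0$, as do (3) and the condition on $\psi^o(X_0)$. The top degree part of $P$ is $\eps(z^d,w^d)$, so $P$ extends to $\mathbb P^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:allb}]
At stage $k$ use the coordinates
\[
\xi=\zeta^o+J-\frac{2^k}{\lambda\mu_0},\qquad X=\phi^o+J.
\]
Apply \eqref{return}, and then Theorem \ref{th:main} with $m=2^k-2J$. Since $\alpha\mu_0=2$, the map $P^{2^k}$ from stage $k$ to stage $k+1$ is
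\[
\fcal(\xi,X)+O\big(2^{-k/3}+2^k|X-X_0|^6\big)
\]
whenever $\xi$ is bounded and $X-X_0=O(2^{-k/4})$, where
\[
\fcal(\xi,X):=\big(\mu_0\xi+F(X)+\Gamma',\ \alpha H(X)-\lambda(\mu_0\xi+F(X))+\Gamma\big).
\]
By (2), $\fcal$ fixes $(\eta+\Gamma',X_0)$, and its differential there is the matrix in (3). So in a suitable norm, $\fcal$ contracts by a factor $\frac12$ near this point.

Let $V_k$ be the ball of radius $2^{-k/4}$ about the fixed point, at stage $k$. On $V_k$ the error term is $O(2^{-k/3})$. Hence $P^{2^k}(V_k)\subset V_{k+1}$ for all $k\ge k_0$, with $k_0$ large. By \eqref{main3}, the orbits of points of $V_{k_0}$ are uniformly bounded and accumulate at the origin.

Thus $V_{k_0}$ lies in a Fatou component $\Omega$. On $\Omega$, the iterates $P^{2^k-2^{k_0}}$ converge to the constant $(0,w_*)$, where $w_*=\psi^o(X_0-J)$. If $P^i(\Omega)$ met $P^j(\Omega)$ for some $i\ne j$, we would get $q_0^i(w_*)=q_0^j(w_*)$. But $w_*$ is not preperiodic, so $\Omega$ is wandering.
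\end{proof}

\end{document}
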